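\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\OO}{\mathcal O}
\newcommand{\cG}{\mathcal G}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cX}{\mathcal X}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Nrd}{Nrd}

\title{Points of degree six on quartic del Pezzo surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

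\begin{document}

\begin{abstract}
An intersection of two quadrics of index $1$ has a rational point, but one of index $2$ may have no quadratic point.
For quartic del Pezzo surfaces of index $2$, Colliot-Th\'el\`ene and Koll\'ar obtained a point of degree $2$, $6$ or $14$.
We show over every field that the degrees $2$ and $6$ suffice, which is optimal.
In particular, every quartic del Pezzo surface over a number field has a point of degree $6$; this was previously known under Schinzel's hypothesis.
More generally, every zero-cycle of degree at least $3$ on a quartic del Pezzo surface is rationally equivalent to an effective one.
We prove the same for zero-cycles of degree at least $18$ on smooth intersections of two quadrics in $\PP^5$.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

The index of a variety is the greatest common divisor of the degrees of its closed points.
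For a smooth complete intersection of two quadrics it is $1$, $2$ or $4$.
Theorems of Springer, Amer and Brumer show that index $1$ forces a rational point; see \cite{brumer} and \cite[Corollary~18.7]{EKM}.
If the index is $4$, a linear section is a point of degree $4$.
This leaves index $2$, where the problem is to bound the least degree congruent to $2$ modulo $4$ of a closed point.

The first interesting case is that of surfaces, that is, of quartic del Pezzo surfaces.
Creutz and Viray proved that their index over a number field always divides $2$ \cite[Theorem~1.1]{CV1}.
They later found examples over $\Q$ with no point of degree at most $2$ \cite[Theorem~1]{CV2}; examples over $\mathbb F_p(t)$ are given in \cite{NSSZ}.
In the other direction, an argument of Colliot-Th\'el\`ene and Koll\'ar, reported in the introductions of \cite{CV1,CV2}, gives a point of degree $2$, $6$ or $14$ on any quartic del Pezzo surface of index $2$ in characteristic different from $2$.
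Over number fields, Creutz and Viray obtained a point of degree $6$ assuming Schinzel's hypothesis \cite[\S2.1]{CV2}.
We remove the value $14$ over all fields.

\begin{theorem}\label{thm:six}
A quartic del Pezzo surface of index $2$ over any field has a closed point of degree $2$ or $6$.
\end{theorem}

The examples of \cite{CV2} show that the value $6$ is needed.
Over number fields we can now list all possible degrees, with no unproved hypothesis.

\begin{corollary}\label{cor:numberfields}
Let $X$ be a quartic del Pezzo surface over a number field.
The set of degrees of the closed points of $X$ is one of
\[
 \{1,2,3,\dots\},\qquad \{2,4,6,\dots\},\qquad \{4,6,8,\dots\}.
\]
In particular, $X$ has a closed point of degree $6$.
\end{corollary}

Theorem \ref{thm:six} comes from a statement about rational equivalence.
Call a class in $\CH_0(X)$ effective if it contains an effective zero-cycle.
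In characteristic zero, Colliot-Th\'el\`ene \cite{CT} and Voisin \cite{V1,V2} showed that classes of sufficiently large degree on del Pezzo surfaces are effective, with a bound independent of the field.
Voisin also showed that this fails for some Fano threefolds, and that on quartic threefolds and quartic double solids the index cannot be computed from points of bounded degree \cite{V2}.
We find the optimal bound for quartic del Pezzo surfaces, and we show that neither failure occurs for del Pezzo threefolds of degree $4$.

\begin{theorem}\label{thm:main}
Let $X$ be a smooth complete intersection of two quadrics over any field.
\begin{enumerate}
\item If $X\subset\PP^4$, every class of degree at least $3$ in $\CH_0(X)$ is effective.
\item If $X\subset\PP^5$, every class of degree at least $18$ in $\CH_0(X)$ is effective.
\end{enumerate}
\end{theorem}

No rational point is assumed.
The bound in (1) is sharp, since the surfaces of \cite{CV2} have classes of degree $2$ and none of these is effective.
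We do not claim that the bound in (2) is sharp.
For the existence of points, smoothness can be dropped.

\begin{theorem}\label{thm:pairs}
Let $q_0,q_1$ be quadratic forms in $N$ variables over a field of characteristic different from $2$.
Suppose that they have a nontrivial common zero over a finite extension whose degree is not divisible by $4$.
If $N=5$, they have one over an extension of degree $1$, $2$ or $6$.
If $N=6$, they have one over an extension of degree $1$, $2$, $6$, $10$, $14$ or $18$.
\end{theorem}

The proof of Theorem \ref{thm:main} takes place on the variety $\cG$ of lines in the quadrics of the pencil $q_0+tq_1$, which is also the main tool of \cite{CV1}.
Such a line meets $X$ in a zero-cycle of degree $2$.
In Section \ref{sec:prelim} we show that every class of even degree on $X$ comes from $\cG$.
Section \ref{sec:clifford} contains the main construction.
The zeros of the reduced norm of an element of the even Clifford algebra of the pencil give a zero-cycle on $\cG$, whose image on $X$ is a multiple of the class of a linear section.
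Prescribing one zero imposes only four linear conditions, and a parameter count leaves a residual cycle of small degree.
For threefolds we first restrict the pencil to a hyperplane that varies with $t$.
Section \ref{sec:bounds} deduces the bounds in characteristic zero.
Sections \ref{sec:lifting} and \ref{sec:singular} treat positive characteristic and singular pairs, by deformation arguments of the kind used for cubic surfaces by Ma \cite{ma} and by Alexeev and Schreieder \cite[\S\S5--6]{AS}.

Lowering the degree of a zero-cycle on a fibration over $\PP^1$ by a parameter count goes back to the work of Colliot-Th\'el\`ene and Coray on conic bundles \cite{CTC}.
The use of orders and reduced norms to study zero-cycles on Severi--Brauer fibrations is due to Salberger \cite{salberger}; see also \cite{frossard}.
As in \cite{CT,V1}, we obtain general position by passing to a generic cycle and specializing back.

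\begin{remark}
We obtain no bound for intersections of two quadrics of dimension at least $4$.
In $N$ variables our count replaces a cycle of degree $m$ on $\cG$ by one of degree roughly $4(N-5)m/N$, and this is a gain only for $N\le 6$.
Over number fields the question about degrees does not arise in dimension at least $3$, where quadratic points always exist \cite[Th\'eor\`eme~1.5]{CTretour}.
\end{remark}

\section{Preliminaries and the variety of lines}\label{sec:prelim}

In Sections \ref{sec:prelim}--\ref{sec:bounds} all fields have characteristic zero.

Let $V=k^N$ with $N\in\{5,6\}$.
Let $q_0,q_1$ be quadratic forms on $V$ defining a smooth complete intersection $X\subset\PP(V)$.
Put $q_t=q_0+tq_1$, with the convention that $t=\infty$ gives the form $q_1$.
Write $Q_t$ for the corresponding quadric and $b_t$ for the symmetric bilinear form with $b_t(v,v)=q_t(v)$.
Since $X$ is smooth, only finitely many $Q_t$ are singular, and each of these has a single singular point, which is not on $X$ \cite[Proposition~2.1]{reid}.
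We denote by $h\in\CH_0(X)$ the class of a linear section. It is effective of degree $4$.
Finally, $B$ is the variety of all pairs $(q_0,q_1)$ as above. It is open in an affine space.

We will use specialization of cycles in the following form.

\begin{lemma}\label{lem:sp}
Let $T$ be a smooth irreducible $k$-variety with generic point $\eta$, and let $\tau\in T(k)$.
For flat projective $T$-schemes $Y$ there are specialization maps from cycles on $Y_\eta$ to cycles on $Y_\tau$ with these properties.
\begin{enumerate}
\item They preserve effectivity, rational equivalence and the degree of zero-cycles.
\item They commute with proper push-forward and flat pull-back. On Chow groups they commute with Chern classes and with intersection with relative Cartier divisors.
\item They send $[Z_\eta]$ to $[Z_\tau]$ if the closed subscheme $Z\subset Y$ is flat over a neighbourhood of $\tau$.
\end{enumerate}
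\end{lemma}
\begin{proof}
Let $s_1,\dots,s_d$ be a regular system of parameters of $\OO_{T,\tau}$.
The localization of $\OO_{T,\tau}/(s_1,\dots,s_{i-1})$ at $(s_i)$ is a discrete valuation ring.
Compose the specialization maps of \cite[\S20.3]{fulton} for these $d$ rings.
\end{proof}

Consider
\[
 \cG=\{(t,\Lambda)\ :\ q_t|_\Lambda=0\}\subset\PP^1\times\Gr(2,V),
\]
with its projection $\pi\colon\cG\to\PP^1$.
The fibre $\cG_t$ is the variety of lines on $Q_t$.
The next lemma is well known; compare \cite[Proposition~4.2]{CV1}.

\begin{lemma}\label{lem:G}
The varieties $\cG$ form a smooth projective family over $B$ with geometrically irreducible fibres, and $\pi$ is surjective.
If $Q_t$ is smooth and contains a line defined over $\kappa(t)$, then the degree over $\kappa(t)$ is an isomorphism $\CH_0(\cG_t)\to\Z$.
\end{lemma}
\begin{proof}
Let $(t,\Lambda)$ be a geometric point of $\cG$, and let $q'$ be a second member of the pencil.
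The differential of the equations of $\cG$ is the map
\[
 \Hom(\Lambda,V/\Lambda)\oplus\bar k\longrightarrow\Sym^2\Lambda^*,\qquad
 (\varphi,c)\longmapsto\bigl(x\mapsto 2b_t(x,\varphi(x))+c\,q'(x)\bigr).
\]
If $\Lambda$ meets the radical of $q_t$ trivially, the first summand already surjects.
Otherwise $\Lambda$ contains a generator $p$ of the radical.
The first summand then maps onto the forms vanishing at $p$, and $q'(p)\ne0$.
Hence the family is smooth of relative dimension $2N-6$.
All fibres of $\pi$ have dimension $2N-7$, and the general fibre is irreducible because $N\ge5$.
Thus $\cG$ is geometrically irreducible.

For the last assertion, write $V\otimes\kappa(t)=(\Lambda\oplus\Lambda^*)\perp V_0$ with $\Lambda$ and $\Lambda^*$ totally isotropic.
The totally isotropic planes that project isomorphically onto $\Lambda$ form an affine space, isomorphic to $\Hom(\Lambda,V_0)\times\bigwedge^2\Lambda^*$.
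So $\cG_t$ is rational over $\kappa(t)$.
Now use the birational invariance of $\CH_0$ for smooth projective varieties \cite[Proposition~6.3]{CTC}.
\end{proof}

Let $\cQ\subset\PP^1\times\PP(V)$ be the total space of the pencil.
It contains $\PP^1\times X$ as a Cartier divisor.
Define
\[
 \Phi\colon\CH_0(\cG)\longrightarrow\CH_1(\cQ)\longrightarrow\CH_0(\PP^1\times X)\longrightarrow\CH_0(X),
\]
where the three maps are given by the universal line, intersection with this divisor, and projection.
A rational point $(t,\ell)$ goes to $[\ell\cap X]$ if $\ell\not\subset X$, and to $c_1(\OO_\ell(2))$ if $\ell\subset X$.
The map $\Phi$ commutes with extension of the ground field, with norms from finite extensions, and with the specializations of Lemma \ref{lem:sp}.
It doubles degrees and preserves effectivity.

\begin{lemma}\label{lem:beta}
There is an effective zero-cycle $\beta$ of degree $2$ on $\cG$ with $\Phi(\beta)=h$.
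\end{lemma}
\begin{proof}
A general $k$-point $v$ of $\PP(V)$ lies on a smooth quadric $Q_t$ with $t\in k$.
Choose a plane through $v$, inside the tangent hyperplane to $Q_t$ at $v$, that is not contained in $Q_t$.
It cuts $Q_t$ in a conic that is singular at $v$.
The two lines of this conic, counted with multiplicity, form $\beta$.
\end{proof}

\begin{proposition}\label{prop:onto}
The image of $\Phi$ is the group of classes of even degree in $\CH_0(X)$.
\end{proposition}
\begin{proof}
Over any extension of $k$, an effective zero-cycle of degree $2$ on $X$ is the cycle of a subscheme of length $2$.
This subscheme spans a line $\ell$.
The restrictions of $q_0$ and $q_1$ to $\ell$ are proportional, so $\ell$ lies on a member of the pencil.
Hence the cycle is in the image of $\Phi$.
In particular $2P$ is in the image for every closed point $P$, as it is the norm of twice a $\kappa(P)$-rational point.

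Let $z$ be a zero-cycle of even degree.
Choose a finite Galois extension $k'/k$ that splits the points in its support, and let $F$ be the fixed field of a Sylow $2$-subgroup.
Let $P$ be a point in the support of $z_F$ with $\kappa(P)\neq F$.
Since $\operatorname{Gal}(k'/F)$ is a $2$-group, $\kappa(P)$ is quadratic over some field $F'\supset F$.
Then $P$ is the norm of a point of degree $2$ on $X_{F'}$.
The remaining points of $z_F$ are $F$-rational, and their multiplicities have even sum.
Their contribution is therefore an integral combination of effective cycles of degree $2$.
It follows that $z_F$ is in the image of $\Phi$ over $F$.
Thus both $[F:k]z$ and $2z$ are in the image over $k$, and $[F:k]$ is odd.
\end{proof}

\section{The residual cycle: Clifford algebras}\label{sec:clifford}

For an integer $m\ge1$, put
\[
 e(m)=\begin{cases}0&\text{if }N=5,\\ \lfloor m/3\rfloor&\text{if }N=6.\end{cases}
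\]
This section proves the following theorem.

\begin{theorem}\label{thm:residual}
Let $\zeta$ be an effective zero-cycle of degree $m\ge1$ on $\cG$, and let $j$ be an integer with
\[
 4j\ge m+2e(m)+2.
\]
Then there is an effective zero-cycle $\zeta'$ of degree $4j-m$ on $\cG$ such that
\[
 \Phi(\zeta)+\Phi(\zeta')=2j\,h\quad\text{in }\CH_0(X).
\]
\end{theorem}

\subsection{The zeros of a reduced norm}\label{sec:zeros}

Let $q$ be a nondegenerate quadratic form of dimension $5$ over a field.
Its even Clifford algebra $C_0(q)$ is central simple of degree $4$.
This algebra, with its canonical symplectic involution, determines $q$ up to similarity \cite[\S15.C]{KMRT}.
A split algebra has only one symplectic involution up to isomorphism. Therefore
\begin{equation}\label{eq:split}
 C_0(q)\text{ is split}\quad\Longrightarrow\quad q\text{ has a totally isotropic plane}.
\end{equation}

Fix integers $e_1,\dots,e_5\ge0$ and $j\ge1$.
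Let $v_1,\dots,v_5\in V\otimes k[t]$ be vectors with $\deg v_i\le e_i$, and assume that
\[
 \delta=\det\bigl(b_t(v_r,v_s)\bigr)_{1\le r,s\le5}\in k[t]
\]
is nonzero.
Let $C$ be the even Clifford algebra of $q_t$ on the free module $\bigoplus_i k[t]v_i$.
It is a free $k[t]$-module of rank $16$, and it is an Azumaya algebra after inverting $\delta$.
A basis is given by the ordered products $v_I=\prod_{i\in I}v_i$, where $I\subset\{1,\dots,5\}$ has even cardinality.
Put
\[
 w_I=\frac{|I|}2+\sum_{i\in I}e_i.
\]
We call $a=\sum_I a_Iv_I\in C$ \emph{admissible} if $\deg a_I\le j-w_I$ for every $I$.
Each index $i$ lies in eight of the sixteen subsets, so $\sum_Iw_I=20+8\sum_ie_i$.
The $k$-vector space of admissible elements therefore has dimension at least
\begin{equation}\label{eq:count}
 \sum_I(j-w_I+1)=16j-4-8\sum_ie_i.
\end{equation}

The determinant of left multiplication by $a$ on $C$ is $\Nrd(a)^4$.
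In particular $\Nrd(a)\in k[t]$.
If $a$ is admissible, then
\[
 \deg\Nrd(a)\le4j.
\]
Indeed, the vectors $t^{-e_i-1/2}v_i$ have a Gram matrix with entries in $k[[t^{-1}]]$, and $t^{-j}a$ is a combination of their products with coefficients in $k[[t^{-1}]]$.
Thus $t^{-j}a$ is integral over this ring, and so is its reduced norm $t^{-4j}\Nrd(a)$.
If $\Nrd(a)\ne0$, we view it as a section of $\OO_{\PP^1}(4j)$ and write $D(a)$ for its divisor of zeros.

\begin{proposition}\label{prop:zeros}
Let $a$ be admissible with $\Nrd(a)\ne0$.
Then there is an effective zero-cycle $Z$ on $\cG$ with $\pi_*Z=D(a)$ as cycles and $\Phi(Z)=2j\,h$.
\end{proposition}
\begin{proof}
Let $A$ be the affine space over $k$ whose coordinates are the coefficients of $q_0$, $q_1$, the $v_i$ and the $a_I$, subject to the given degree bounds.
The universal reduced norm has coefficients in $k[A]$, since its fourth power does and $k[A][t]$ is normal.
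At the $k$-point of $A$ given by our data, it specializes to the nonzero polynomial $\Nrd(a)$.
Its divisor of zeros in $A\times\PP^1$ is thus flat over $A$ near that point.
We apply Lemma \ref{lem:sp} to the open subset of $A$ lying over $B$.
It is then enough to prove the proposition for the generic data over $K=k(A)$, which we now consider.

For these data, $\Nrd(a)$ has degree exactly $4j$ and is coprime to $\delta$.
To see this, fix the generic $q_0,q_1,v_1,\dots,v_5$.
Both conditions are open in $a$, and both hold for the admissible scalar $a=(t-c)^j$ with $\delta(c)\ne0$.

Let $\theta$ be a closed point of $\PP^1_K$ that occurs in $D(a)$ with multiplicity $n$, and let $\OO$ be its local ring.
Since $\delta(\theta)\ne0$, the algebra $C\otimes\kappa(\theta)$ is central simple of degree $4$.
Let $\iota$ be its index.
The cokernel of right multiplication by $a$ on $C\otimes\OO$ is a left $C\otimes\OO$-module of length $4n$ over $\OO$.
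Its composition factors are simple $C\otimes\kappa(\theta)$-modules, each of dimension $4\iota$ over $\kappa(\theta)$.
Hence $\iota$ divides $n$.

The algebra $C\otimes\kappa(\theta)$ has a splitting field of degree $\iota$, and the vectors $v_i(\theta)$ are linearly independent.
By \eqref{eq:split}, the fibre $\cG_\theta$ has a point over that splitting field.
It therefore has an effective zero-cycle of degree $n$ over $\kappa(\theta)$.
Adding these cycles over all $\theta$ gives an effective $Z$ with $\pi_*Z=D(a)$.

It remains to compute $\Phi(Z)$.
The subvariety $\{q_0(x)=q_1(x)=0\}$ of $A\times\PP(V)$ is a vector bundle over $\PP(V)$.
Its Chow ring is generated by the hyperplane class, and it surjects onto the Chow ring of the generic fibre $X_K$.
So $\CH_0(X_K)=\Z h$.
As $\Phi(Z)$ has degree $8j$, it equals $2j\,h$.
\end{proof}

\subsection{Deforming to a division algebra}

A parameter count gives only $a\neq0$, whereas Proposition \ref{prop:zeros} requires $\Nrd(a)\ne0$.
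The two conditions agree in a division algebra, and we can deform to that case.

\begin{lemma}\label{lem:generic}
It suffices to prove Theorem \ref{thm:residual} under the following additional assumptions.
\begin{enumerate}
\item The cycle $\zeta$ is a closed point that maps isomorphically to a closed point $\theta\ne\infty$ of $\PP^1$, and $Q_\theta$ is smooth.
\item The algebra $C_0(q_t)$ over $k(t)$ is a division ring.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $U$ be the variety of monic separable polynomials $g(u)$ of degree $m$.
Let $T$ parametrize triples consisting of a pair $(q_0,q_1)\in B$, a polynomial $g\in U$, and a morphism from the scheme $\{g(u)=0\}$ to the variety $\cG$ of that pair.
Thus $T$ is the Weil restriction of the universal family of varieties $\cG$ along a finite \'etale cover of $B\times U$.
By Lemma \ref{lem:G}, the morphism $T\to B\times U$ is smooth, and its geometric fibres are the irreducible varieties $\cG^m$.
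In particular, $T$ is smooth and irreducible.

The given $\zeta$ is the push-forward of the fundamental cycle of an \'etale $k$-scheme of degree $m$.
Since $k$ is infinite, this scheme has the form $\Spec k[u]/(g)$.
So $(X,\zeta)$ comes from a point of $T(k)$.
By Lemma \ref{lem:sp}, the theorem for $(X,\zeta)$ follows from the theorem for the generic pair over $k(T)$.
We check (1) and (2) for this pair.

The generic polynomial $g$ is irreducible over $k(B\times U)$.
It stays irreducible over $k(T)$, in which $k(B\times U)$ is algebraically closed.
The $m$ geometric points of the generic cycle are independent generic points of $\cG$.
Their images under $\pi$ are distinct, and they avoid $\infty$ and the singular members of the pencil.
This gives (1).

For (2) we use the following observation.
Let $M$ be an algebra that is finite and free over a regular local ring, and suppose that its reduction $\overline M$ has no zero divisors.
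Then $M$ has no zero divisors, because its associated graded ring is a polynomial ring over $\overline M$.
Its generic fibre is therefore a division ring.

Let $F=k(s_1,\dots,s_N)$ and $q_1=\sum s_ix_i^2$.
The Clifford algebra of $q_1$ is a central localization of the skew polynomial ring
\[
 k\langle y_1,\dots,y_N\rangle/(y_ry_s+y_sy_r\ :\ r\ne s),\qquad s_i=y_i^2,
\]
so it has no zero divisors.
The nondegenerate forms over $F$ with a totally isotropic plane are Zariski dense among all quadratic forms, since they include a full $\operatorname{GL}_N(F)$-orbit.
Choose such a form $q_0$ with $(q_0,q_1)\in B(F)$.
Then $\cG(F)\ne\varnothing$, and a constant morphism to $\cG$ gives an $F$-point of $T$ above $(q_0,q_1)$.
Apply the observation to the local ring of $T$ at the image of this point.
It shows that the even Clifford algebra of the generic form $q_1$ is a division ring over $k(T)$.

Finally, $C_0(q_t)\cong C_0(q_1+t^{-1}q_0)$, since scaling a form does not change its even Clifford algebra.
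A second application of the observation, at $t=\infty$, gives (2).
\end{proof}

\subsection{Proof of Theorem \ref{thm:residual}}

\begin{proof}
We may assume (1) and (2) of Lemma \ref{lem:generic}.
Put $L=\kappa(\theta)$, a field of degree $m$ over $k$.
The point $\zeta$ is given by a plane $\Lambda\subset V\otimes L$ that is totally isotropic for $q_\theta$.

We first construct vectors $v_1,\dots,v_5\in V\otimes k[t]$ and integers $e_i\ge\deg v_i$ such that
\begin{equation}\label{eq:vectors}
 \sum_ie_i\le e(m),\qquad
 v_1(\theta),\dots,v_5(\theta)\text{ are independent},\qquad
 \Lambda\subset\sum_iL\,v_i(\theta).
\end{equation}
For $N=5$, take a basis of $V$ and $e_i=0$.

For $N=6$, consider linear forms $y\in V^*\otimes k[t]$ of degree at most $e(m)$.
They form a space of dimension $6(e(m)+1)>2m$, and the condition $y(\theta)|_\Lambda=0$ consists of $2m$ linear equations over $k$.
Choose a nonzero solution.
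Since $e(m)<m$, we have $y(\theta)\ne0$.
We may therefore divide $y$ by the greatest common divisor of its coordinates and keep the condition.
Then $y$ defines a surjection $V\otimes\OO_{\PP^1}\to\OO_{\PP^1}(e)$ with $e=\deg y\le e(m)$.
Its kernel is isomorphic to $\bigoplus_{i=1}^5\OO_{\PP^1}(-e_i)$, where $e_i\ge0$ and $\sum e_i=e$.
The five summands give vectors satisfying \eqref{eq:vectors}.

The form $q_t$ is anisotropic over $k(t)$.
Otherwise an isotropic vector $v$ and an independent vector $v'$ orthogonal to it would give a nonzero element $vv'\in C_0(q_t)$ of square zero.
Hence the restriction of $q_t$ to the span of the $v_i$ is nondegenerate, that is, $\delta\neq0$.
We are thus in the situation of Section \ref{sec:zeros}.
Moreover, $C\otimes k(t)$ is a subalgebra of $C_0(q_t)$, so it is a division algebra.

Choose a basis $\lambda_1,\lambda_2$ of $\Lambda$ and complete it by $u_1,u_2,u_3$ to a basis of $\sum_iL\,v_i(\theta)$.
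Put $\omega=\lambda_1\lambda_2\in C\otimes L$.
Since $\Lambda$ is totally isotropic, $\lambda_1\omega=\lambda_2\omega=0$ in the full Clifford algebra.
The left ideal $(C\otimes L)\,\omega$ therefore has the $L$-basis
\[
 \omega,\qquad u_1u_2\omega,\qquad u_1u_3\omega,\qquad u_2u_3\omega.
\]
This holds whether or not $\delta(\theta)$ vanishes.
So the equation
\begin{equation}\label{eq:condition}
 a(\theta)\,\omega=0
\end{equation}
imposes at most $4m$ linear conditions over $k$ on $a\in C$.
By \eqref{eq:count}, \eqref{eq:vectors} and the assumption on $j$, the admissible elements form a space of dimension at least
\[
 16j-4-8e(m)\ge4m+4.
\]
Hence \eqref{eq:condition} has a nonzero admissible solution $a$.
As $C\otimes k(t)$ is a division algebra, $\Nrd(a)\ne0$.
On the other hand, left multiplication by $a(\theta)$ on $C\otimes L$ is not injective, so $\Nrd(a)$ vanishes at $\theta$.
Let $n\ge1$ be its order of vanishing.

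Take $Z$ as in Proposition \ref{prop:zeros}, and let $Z_\theta$ be the part of $Z$ that lies over $\theta$.
It has degree $n$ over $L$.
By Lemma \ref{lem:G}, it is rationally equivalent to $n\zeta$ on $\cG_\theta$.
The cycle
\[
 \zeta'=(Z-Z_\theta)+(n-1)\zeta
\]
is effective of degree $4j-m$, and $\Phi(\zeta)+\Phi(\zeta')=\Phi(Z)=2j\,h$.
\end{proof}

\section{The bounds in characteristic zero}\label{sec:bounds}

We now turn Theorem \ref{thm:residual} into numerical bounds.

\begin{theorem}\label{thm:charzero}
Theorem \ref{thm:main} holds over fields of characteristic zero.
\end{theorem}

\subsection{Representatives of small degree}

Let $\Gamma$ be the group of classes of even degree in $\CH_0(X)$, modulo $\Z h$.

\begin{proposition}\label{prop:small}
Every element of $\Gamma$ is represented by $\Phi(\zeta)$ for an effective zero-cycle $\zeta$ on $\cG$, of degree at most $3$ if $N=5$ and at most $10$ if $N=6$.
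\end{proposition}
\begin{proof}
The classes $\Phi(\zeta)$ with $\zeta\ge0$ form a submonoid of $\Gamma$.
It generates $\Gamma$ by Proposition \ref{prop:onto}, and it is closed under taking negatives by Theorem \ref{thm:residual}.
So it is all of $\Gamma$.
For $c\in\Gamma$, let $\mu(c)$ be the least degree of a cycle $\zeta\ge0$ with $\Phi(\zeta)=c$.

For $m\ge1$, let $\rho(m)$ be the least integer such that
\[
 \rho(m)\ge2e(m)+2\qquad\text{and}\qquad m+\rho(m)\equiv0\pmod4.
\]
By Lemma \ref{lem:beta}, adding copies of $\beta$ raises the degree of a representative in steps of $2$ without changing its class in $\Gamma$.
Theorem \ref{thm:residual} thus gives
\begin{equation}\label{eq:mu}
 \mu(-c)\le\rho(m)\qquad\text{whenever }m\ge\max(1,\mu(c))\text{ and }m\equiv\mu(c)\pmod2.
\end{equation}

If $N=5$, we can take $m\equiv1$ or $2\pmod4$ in \eqref{eq:mu}.
Then $\rho(m)$ is $3$ or $2$, which proves the claim.

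If $N=6$, we have
\[
 \rho(11)=9,\qquad \rho(13)=11,\qquad \rho(14)=10,\qquad \rho(15)=13,
\]
and $\rho(m)\le 2m/3+5<m$ for $m\ge16$.
We bound $\mu(c)$ and $\mu(-c)$ together, so we may assume $\mu(c)\le\mu(-c)$.
Then \eqref{eq:mu} excludes the values $\mu(c)=13$ and $\mu(c)\ge15$.
Hence $\mu(c)$ is odd and at most $11$, or even and at most $14$.
Taking $m=11$ or $m=14$ in \eqref{eq:mu} gives $\mu(c)\le\mu(-c)\le10$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:charzero}]
Let $z$ be a class of even degree $2n$, where $n\ge2$ if $N=5$ and $n\ge9$ if $N=6$.
Write $z=\Phi(\zeta)+rh$ with $\zeta$ as in Proposition \ref{prop:small} and $r\in\Z$.
Then $2r=n-\deg\zeta\ge-1$.
So $r\ge0$, and $z$ is effective.

Suppose that $z$ has odd degree.
Then $X$ has a rational point $x$ by \cite[Corollary~18.7]{EKM}.
The even case applies to $z-x$, except when $N=5$ and $\deg z=3$.

In that case we use the following theorem of Colliot-Th\'el\`ene \cite[Th\'eor\`eme~3.3]{CT}.
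On a smooth cubic surface with a rational point $\tilde x$ in characteristic zero, every effective class has the form $z'+r\tilde x$, where $r\in\Z$ and $z'$ is zero or effective of degree $1$ or $3$.
The surface $X$ is unirational \cite[Theorems~29.4 and~30.1]{manin}, so we may choose $x$ outside its lines.
The blow-up of $X$ at $x$ is a smooth cubic surface.
Let $\tilde x$ be a rational point on the exceptional line.
The class $z+x$ has degree $4$, so it is effective, and it lifts to an effective class on the blow-up.
Write this lift as $z'+r\tilde x$.
Comparing degrees gives $r\ge1$.
Then $z$ is the push-forward of the effective class $z'+(r-1)\tilde x$.
\end{proof}

\subsection{Degrees of points over number fields}

\begin{proof}[Proof of Corollary \ref{cor:numberfields}]
Let $k$ be the ground field.
Suppose that $X(L)\ne\varnothing$ for an \'etale $k$-algebra $L$ of degree $d$.
Then $X$ is unirational over each factor of $L$.
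So the $k$-points of the Weil restriction $R_{L/k}X_L$ are Zariski dense.
This variety dominates $\Sym^dX$, whose $k$-points are therefore dense as well.
If $X(k)\ne\varnothing$, we can take for $L$ a field of any degree $d$, and a general $k$-point of $R_{L/k}X_L$ gives a closed point of degree $d$.

Assume now that $X(k)=\varnothing$.
Then all closed points have even degree, and the index is $2$ by \cite[Theorem~1.1]{CV1}.
We must show that each even $d\ge4$ occurs.
By Theorem \ref{thm:charzero}, $X$ has an effective zero-cycle of degree $d$.
Hence the $k$-points of $\Sym^dX$ are dense.

Choose $n\ge1$ with
\[
 2n(n-1)+1<d\le2n(n+1).
\]
A smooth curve $Y\in|\OO_X(n)|$ has genus $g=2n(n-1)+1$, and the sections of $\OO_X(n)$ restrict to a space of dimension $2n(n+1)$ on $Y$.
Let $W\subset\Sym^dX$ be the open set of reduced subschemes that impose independent conditions on $|\OO_X(n)|$.
The pairs $(z,Y)$ with $z\in W$ and $z\subset Y\in|\OO_X(n)|$ form the projectivization of a vector bundle over $W$.

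Consider the open set of pairs for which $Y$ is smooth and $H^1(Y,\OO_Y(z-y))=0$ for all geometric points $y$ of $Y$.
It is nonempty.
Indeed, $d$ general points on a smooth $Y$ impose independent conditions, and they satisfy the vanishing because $d\ge g+1$.
This open set therefore has a $k$-point $(z,Y)$.
The linear system $|z|$ on $Y$ has no base points, so it contains a pencil that defines a morphism $Y\to\PP^1_k$ of degree $d$.
By Hilbert's irreducibility theorem, some fibre over a $k$-point is a closed point of degree $d$.
\end{proof}

\section{Lifting from positive characteristic}\label{sec:lifting}

The passage to arbitrary fields uses a standard lifting lemma; compare \cite[\S2.2]{ma}.

\begin{lemma}\label{lem:lift}
Let $X$ be a smooth complete intersection of two quadrics over a field $k$ of characteristic $p>0$.
There are a complete discrete valuation ring $R$ of characteristic zero with residue field $k$ and a smooth complete intersection of two quadrics $\cX$ over $R$ with special fibre $X$.
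Every zero-cycle on $X$ is the specialization of a zero-cycle on the generic fibre of $\cX$.
\end{lemma}
\begin{proof}
Let $R$ be a Cohen ring of $k$, and define $\cX$ by arbitrary lifts of the two equations.
The Jacobian criterion holds along the special fibre, and hence everywhere by properness.

Let $P$ be a closed point of $X$.
Lift a regular system of parameters of $\OO_{X,P}$ to elements $f_1,\dots,f_n$ of $\OO_{\cX,P}$.
The quotient $\OO_{\cX,P}/(f_1,\dots,f_n)$ is a discrete valuation ring with uniformizer $p$ and residue field $\kappa(P)$.
The closure of its spectrum in $\cX$ is integral and finite over $R$.
As $R$ is henselian, this closure is local, so its special fibre is the reduced point $P$.
Its generic point thus specializes to $P$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Characteristic zero is Theorem \ref{thm:charzero}.
In positive characteristic, lift $X$ and the given zero-cycle by Lemma \ref{lem:lift}.
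The lifted cycle has the same degree, so it is rationally equivalent to an effective cycle on the generic fibre.
Specialization preserves both effectivity and rational equivalence \cite[\S20.3]{fulton}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:six}]
A surface of index $2$ has a zero-cycle of degree $6$, which we may take to be effective by Theorem \ref{thm:main}.
All points in its support have even degree, and they cannot all have degree $4$.
\end{proof}

\section{Singular pairs of quadrics}\label{sec:singular}

Let $k$ have characteristic different from $2$, and let $q_0,q_1$ be arbitrary quadratic forms on $V=k^N$, where $N\in\{5,6\}$.
Put $X=\{q_0=q_1=0\}\subset\PP(V)$.
We use the theorem of Amer and Brumer: $X(k)\ne\varnothing$ if and only if $q_0+tq_1$ is isotropic over $k(t)$ \cite{brumer}.
Together with Springer's theorem, it shows again that a point of odd degree yields a rational point.

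Let $p\in X(L)$, where $L/k$ is a finite extension of degree not divisible by $4$.
We first treat the case in which $p$ might not survive a deformation of the pair.

\begin{lemma}\label{lem:singular}
If the differentials of $q_0$ and $q_1$ at $p$ are linearly dependent, then $X$ has a closed point of degree $1$, $2$ or $6$.
\end{lemma}
\begin{proof}
Let $\Delta$ be the discriminant of the pencil, a binary form of degree $N$.
If $\Delta=0$, then $q_0+tq_1$ is degenerate over $k(t)$, hence isotropic, and $X(k)\ne\varnothing$.

Assume $\Delta\ne0$.
By hypothesis, $p$ lies in the radical of $q_\theta$ for some $\theta\in\PP^1(L)$.
Put $E=k(\theta)\subset L$.
Let $W\subset V\otimes E$ be the radical of $q_\theta$, and let $q'$ be a second member of the pencil.
The nontrivial zeros of $q'|_W$ give points of $X$, and $p$ is such a zero over $L$.
The order of $\Delta$ at the closed point $\theta$ is at least $\dim W$, so
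\[
 [E:k]\cdot\dim W\le N\le6.
\]

If $\dim W=1$, then $p$ is defined over $E$.
If $[L:E]$ is odd, then $q'|_W$ has a nontrivial zero over $E$ by Springer's theorem.
In both cases $X$ has a point whose degree is at most $6$ and is not divisible by $4$.

In the remaining case $\dim W\ge2$ and $[L:E]$ is even, so $[E:k]$ is $1$ or $3$.
The form $q'|_W$ has a nontrivial zero over an extension of $E$ of degree at most $2$.
This gives a point of degree dividing $6$.
In all cases the degree is odd, $2$ or $6$, and odd degree gives a rational point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pairs}]
By Lemma \ref{lem:singular}, we may assume that the two differentials at $p$ are independent.
The pairs $(q_0+sr_0,\,q_1+sr_1)$, with $r_0,r_1$ quadratic forms over $k[[s]]$, are Zariski dense among all pairs over $k((s))$.
Choose one that defines a smooth complete intersection $X'$ over $k((s))$.
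By Hensel's lemma, $p$ lifts to a solution over $L[[s]]$.
So $X'$ has a point over $L((s))$, an extension of $k((s))$ of degree $[L:k]$, and the index of $X'$ divides $2$.

By Theorem \ref{thm:main}, $X'$ has an effective zero-cycle of degree $6$ if $N=5$, and of degree $18$ if $N=6$.
Its specialization in $\PP(V)$ is an effective zero-cycle of the same degree supported on $X$.
One of its points has degree not divisible by $4$.
If that degree is even, it is in the stated list.
If it is odd, then $X$ has a rational point.
\end{proof}

\end{document}
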